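\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[left=20mm,right=20mm,top=15mm,bottom=20mm]{geometry}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\pal}{\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\sla}[1]{#1\!\!\!\!/\,}

\begin{document}
\setlength{\baselineskip}{17pt}

\begin{center}
{\LARGE\bf CP Violation due to Compactification\\[2mm] without Moduli}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
\centerline{\large\bf Abstract}
\vspace{3mm}
We ask whether compactification on $T^2/Z_N$ ($N=3,4,6$) can violate CP in a six-dimensional gauge theory with no elementary scalar, no Wilson line modulus and no adjustable phase. We first show that it cannot if the twist matrices belong to a compact connected group. In particular, the U(1) model on $T^2/Z_4$ that Lim, Maru and Nishiwaki proposed as an example of CP violation has an exact CP symmetry, which permutes degenerate Kaluza-Klein modes. We then show that it can if the space group permutes the factors of the gauge group. On each of the three orbifolds we construct anomaly-free models of this kind, labelled by a Gaussian or Eisenstein integer $\beta$. For non-zero kinetic mixing, CP is violated if and only if $\beta/\bar\beta$ is not a root of unity. The proof is a calculation of the one-loop electric dipole moment of the lightest fermion, which is finite and is given by a series of Eisenstein sums.

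\section{Introduction}

A higher dimensional theory of gauge fields and fermions has no Yukawa matrices in which to place a Kobayashi-Maskawa phase. One may therefore hope to trace CP violation to the extra space. In a chiral theory the four-dimensional CP transformation includes a reflection of that space \cite{SW,Lim}, and CP is lost if the compactification differs from its mirror image.

Several realizations use continuous parameters. A Wilson line on a circle generates an electric dipole moment (EDM) \cite{CFL,GW}, as does the Higgs expectation value in gauge-Higgs unification \cite{ALM}. In six dimensions, Fr\`ere, Libanov and Mollet \cite{FLM} evaluated an EDM numerically for an SU(2) theory on $T^2$, where the source of CP violation is a pair of freely chosen Scherk-Schwarz phases, together with the ratio of the radii. Other proposals need elementary scalars \cite{CM}, string winding modes \cite{NRTV} or backgrounds of massive Kaluza-Klein (KK) gauge fields \cite{Baptista}. Greene, Kabat, Levin and Porrati \cite{GKLP} found that a discrete choice of boundary condition breaks CP for a free Dirac fermion on a Klein bottle. That space has a shape modulus, and it supports a continuous Wilson line once the fermion is charged.

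Lim, Maru and Nishiwaki \cite{LMN} made a more economical proposal. They considered QED on $T^2/Z_4$, which has neither a shape modulus nor a Wilson line. They argued that CP is violated because the reflection reverses the orbifold rotation, and they exhibited phases in the KK vertices which survive re-phasing. Their one-loop EDM vanished, but they expected a non-zero value in a chiral version of the model.

In this paper we determine when such a mechanism can work. Let us call a boundary condition \emph{rigid} if it allows no constant internal gauge potential, even when the continuous global symmetries are treated as gauged. A rigid boundary condition has no Wilson line modulus and no continuous Scherk-Schwarz phase. Our results, for $N=3,4,6$, are the following.

\begin{itemize}
\item[(I)] If the twist matrices lie in a compact connected symmetry group, every rigid boundary condition on $T^2/Z_N$ conserves CP, for any gauge group and any fermion representations. The model of \cite{LMN} and its chiral versions are special cases. The CP violation reported there is thus absent.

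\item[(II)] Connectedness cannot be dropped. On each $T^2/Z_N$ there are anomaly-free chiral gauge theories, CP invariant in six dimensions, whose rigid compactification violates CP. The lightest fermion has the finite, non-zero one-loop EDM given in (\ref{main}).
\end{itemize}

The geometry behind (II) is simple. When the space group permutes several copies of a gauge theory, the copies join into a single theory on a covering orbifold. An interaction between the copies remembers the original lattice, so two lattices enter the action. Each has mirror lines, but they need not have one in common. For example, the square lattices $\mathbb{Z}[i]$ and $(2+i)\mathbb{Z}[i]$ are tilted by $\arctan\frac12$, which is not a multiple of $\pi/4$. Outer automorphisms have long been used in orbifolds to reduce the rank of the gauge group \cite{HM}. To our knowledge, this use of them is new.

The closest physical precedent of (I) is the work of Kobayashi and Lim \cite{KL}, who found CP symmetries in heterotic $Z_N$ orbifolds with commuting shifts and Wilson lines. We allow arbitrary non-commuting twists. The operation on twist matrices that we identify with CP was studied in a mathematical setting by Falbel and Wentworth \cite{FW} and by Schaffhauser \cite{Sch}, who proved that it has fixed points on the moduli spaces of flat connections. Our derivation of (I) is a short application of a related theorem of Alekseev, Malkin and Meinrenken \cite{AMM}.

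Section 2 gives the CP transformation and its action on the mode functions of \cite{LMN}. Result (I) is derived in section 3. The models are defined in section 4 and reduced to four dimensions in section 5. In section 6 we calculate the EDM and complete the proof of (II). Section 7 is a summary.

\section{Mode functions and the CP transformation}

We put
\beq
w=y+iz,\qquad \rho=e^{2\pi i/N},\qquad \cO=\mathbb{Z}[\rho].
\eeq
The ring $\cO$ has $\nu$ units, the $\nu$-th roots of unity, where $\nu=4$ for $N=4$ and $\nu=6$ for $N=3,6$. Internal momenta are also written as complex numbers. The torus is $\mathbb{C}/\Lambda$, where $\Lambda$ is the lattice whose momentum lattice is $\Lambda^*=\cO/R$. For $N=4$, $\Lambda=2\pi R\,\cO$. The orbifold is the quotient of the plane by the space group $\cS$ of all maps $w\to\rho^jw+\lambda$ with $\lambda\in\Lambda$.

As in \cite{LMN} we take $\Gamma^\mu=\gamma^\mu\otimes I_2$, $\Gamma^y=\gamma^5\otimes i\sigma_1$, $\Gamma^z=\gamma^5\otimes i\sigma_2$, and split a six-dimensional spinor as $\Xi=(\psi,\Psi)$. With $D_M=\pal_M-iA_M$, where couplings and generators are included in $A_M$, the fermion lagrangian is
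\beq
\bar\psi i\gamma^\mu D_\mu\psi+\bar\Psi i\gamma^\mu D_\mu\Psi
-\bar\psi\gamma^5(D_y-iD_z)\Psi-\bar\Psi\gamma^5(D_y+iD_z)\psi
-m_B(\bar\psi\psi+\bar\Psi\Psi).
\label{LF}
\eeq
A Weyl fermion has $m_B=0$ and consists of $(\psi_R,\Psi_L)$ for chirality $\chi=+1$, or of $(\psi_L,\Psi_R)$ for $\chi=-1$. A rotation of the $w$ plane by an angle $\alpha$ acts on $\Xi$ through $S_\alpha=\mathrm{diag}(e^{-i\alpha/2},e^{i\alpha/2})$.

Let $K$ be a compact connected group of internal symmetries which contains the gauge group and acts faithfully on the fields. For every maximal torus $T\subset K$ there is an involutive automorphism $\tau$ of $K$ with $\tau(t)=t^{-1}$ on $T$, the Chevalley involution. It turns each representation into its conjugate: $\cR(\tau(h))=W\cR(h)^*W^{-1}$ with a unitary $W$ (see e.g.\ \cite{GR}). Denote by $\psi^{\cp}$ the ordinary CP conjugate of a four-dimensional spinor, and by $x_P$ the space-inverted point. We define
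\begin{align}
CP:\qquad \Xi(x,w)&\to W\,\Xi^{\cp}(x,\bar w),\notag\\
(A_\mu,A_y,A_z)(x,w)&\to\tau(A^\mu,A_y,-A_z)(x_P,\bar w).
\label{CP}
\end{align}
For U(1), $\tau(A)=-A$. The transformation preserves $\chi$. It is a symmetry of (\ref{LF}): since $\bar\psi\gamma^5\Psi\to-\bar\Psi\gamma^5\psi$ and $\pal_z\to-\pal_z$, the third and fourth terms are exchanged after a partial integration, and the other terms are invariant as in four dimensions. The gauge kinetic terms, including any U(1) mixing, are invariant because $\tau$ preserves each simple factor and equals $-1$ on all abelian generators. Composing (\ref{CP}) with a rotation, we may replace $w\to\bar w$ by the reflection in any line.

Now consider a U(1) theory whose fields are periodic on the torus. Each of $A_\mu$, $A_y-iA_z$, $\psi$ and $\Psi$ obeys a condition $\phi(\rho w)=t\,\phi(w)$ with some eigenvalue $t$. Up to constant factors, (\ref{CP}) replaces its profile by $\phi'(w)=\phi(\bar w)^*$, and
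\beq
\phi'(\rho w)=\phi(\rho^{-1}\bar w)^*=(t^{-1})^*\phi'(w)=t\,\phi'(w).
\label{eigen}
\eeq
The reflection inverts the eigenvalue, and complex conjugation inverts it again. Hence CP preserves the boundary conditions for every $t$. Being a symmetry of both the action and the boundary conditions, it is a symmetry of the Feynman rules to all orders. This applies to the model of \cite{LMN}, and equally to its versions with Weyl fermions.

To see why the re-phasing argument of \cite{LMN} misses this symmetry, take their mode functions for $t=1$ and $t=-i$,
\begin{align}
f_1^{(n_1,n_2)}&=\cos\frac{n_1y+n_2z}{R}+\cos\frac{n_2y-n_1z}{R},\notag\\
f_{-i}^{(n_1,n_2)}&=\sin\frac{n_1y+n_2z}{R}+i\sin\frac{n_2y-n_1z}{R}.
\end{align}
Complex conjugation combined with $z\to-z$ leaves the modes with $n_2=0$ unchanged, while for $n_1,n_2\geq1$
\beq
f_1^{(n_1,n_2)}\to f_1^{(n_2,n_1)},\qquad f_{-i}^{(n_1,n_2)}\to-i\,f_{-i}^{(n_2,n_1)}.
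\eeq
So CP exchanges two degenerate KK modes, and it is not a re-phasing of each. The vertices used in section 6 of \cite{LMN} are
\beq
\overline{\psi_R^{(n_1,0)}}\gamma^\mu\psi_R^{(n_1,n_2)}A_\mu^{(n_2,0)}
+i\,\overline{\psi_R^{(n_2,0)}}\gamma^\mu\psi_R^{(n_1,n_2)}A_\mu^{(n_1,0)}+\mathrm{h.c.}
\eeq
Under $\psi^{(n_1,n_2)}\to-i\,\psi^{(n_2,n_1)\,\cp}$ the first term goes into the hermitian conjugate of the second, with $n_1\leftrightarrow n_2$. The relative factor $i$ is exactly what CP invariance requires.

\section{Twists in a connected group}

We next allow arbitrary twists in $K$. The orbifold is a sphere with three cone points, of orders $(N_1,N_2,N_3)=(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. The space group is generated by the rotations $r_1,r_2$ by the angles $\alpha_j=2\pi/N_j$ about two vertices of the corresponding triangle, with the relations $r_1^{N_1}=r_2^{N_2}=(r_1r_2)^{N_3}=1$. A boundary condition is a pair $(U_1,U_2)$ of elements of $K$, with
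\beq
\Xi(r_jw)=S_{\alpha_j}\cR(U_j)\,\Xi(w)\qquad(j=1,2)
\label{BC}
\eeq
and the corresponding condition on the gauge field. Consistency requires that $U_1^{N_1}$, $U_2^{N_2}$ and $(U_1U_2)^{N_3}$ equal prescribed central elements, $1$ or $(-1)^F$. It therefore depends only on the conjugacy classes of $U_1$, $U_2$ and $U_1U_2$.

The constant one-forms $a_ydy+a_zdz$ that take values in the Lie algebra $\mathfrak k$ of $K$ and obey the boundary condition are the harmonic representatives of $H^1(\cS,\mathfrak k)$. Rigidity means that this space is zero. We use two known theorems.

\begin{itemize}
\item[(a)] If a homomorphism from a finitely generated group into a Lie group has vanishing first cohomology with coefficients in the Lie algebra, then all nearby homomorphisms are conjugate to it \cite{Weil}.
\item[(b)] If $C_1,C_2$ are conjugacy classes of a compact, connected, simply connected Lie group, then the multiplication map on $C_1\times C_2$ has connected fibres. This is the connectedness theorem for group-valued moment maps \cite{AMM}, applied to $C_1\times C_2$; see also Theorem 1.2 of \cite{Mein}.
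\end{itemize}

Let $T_0$ be a maximal torus of the unbroken group, that is, of the centralizer of $U_1$ and $U_2$ in $K$. Let $L$ be the centralizer of $T_0$ in $K$. It is connected, and it contains $U_1$, $U_2$ and a maximal torus $T\supset T_0$ of $K$. Choose $\tau$ to invert this $T$. Then $\tau(L)=L$, and
\beq
U^{\mathsf T}\equiv\tau(U)^{-1}
\eeq
is an anti-automorphism of $L$ which fixes $T$ pointwise. It therefore preserves every conjugacy class of $L$. For U$(n)$ it is the usual transposition.

Place the centres of $r_1$ and $r_2$ on the real axis, so that $\overline{r_jw}=r_j^{-1}\bar w$. If $\Xi$ obeys (\ref{BC}), its CP image $\Xi'$ obeys
\beq
\Xi'(r_jw)=W\big(S_{\alpha_j}^{-1}\cR(U_j)^{-1}\big)^*\,\Xi^{\cp}(\bar w)=S_{\alpha_j}\cR(U_j^{\mathsf T})\,\Xi'(w),
\eeq
and similarly for the gauge field. Thus CP acts on boundary conditions as
\beq
(U_1,U_2)\to(U_1^{\mathsf T},U_2^{\mathsf T}).
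\label{transpose}
\eeq

The group $L$ has a finite cover which is the product of a torus and a simply connected group, and the transposition lifts to it. Lift $U_1$ and $U_2$, and let $C_1,C_2,C_3$ be the conjugacy classes of the two lifts and of their product. Put
\beq
X=\{(V_1,V_2)\in C_1\times C_2\ :\ V_1V_2\in C_3\}.
\eeq
The torus components are constant on $X$. By (b), $X$ is obtained by conjugating one connected fibre with a connected group, so it is connected. It contains the transposed pair, because $U_1^{\mathsf T}U_2^{\mathsf T}=(U_2U_1)^{\mathsf T}$ is conjugate to $U_1U_2$. The image of $X$ in $L\times L$ consists of consistent boundary conditions. \emph{Every boundary condition in a connected group therefore lies in the same connected family as its CP image.}

Suppose now that $(U_1,U_2)$ is rigid. The Lie algebra $\mathfrak l$ of $L$ is an $\cS$-invariant direct summand of $\mathfrak k$, so $H^1(\cS,\mathfrak l)=0$. We apply (a) to the double cover of $\cS$ that acts on spinors, which has the same $H^1$. It shows that the $L$-orbit of $(U_1,U_2)$ is open in the image of $X$. The orbit is also compact, so it is the whole image. Hence there is an $h\in L$ with
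\beq
hU_1^{\mathsf T}h^{-1}=U_1,\qquad hU_2^{\mathsf T}h^{-1}=U_2 .
\eeq
The transformation (\ref{CP}) followed by $h$ preserves the action and the boundary conditions. Since $h$ commutes with $T_0$, it reverses all unbroken Cartan charges, as a physical CP transformation must. This proves (I).

In the usual setting, each twist is an element of a connected gauge group times a phase for each fermion multiplet. The phases add only central generators to $\mathfrak k$, and a constant one-form with central values is removed by the rotation. So in that setting, \emph{CP is conserved whenever $A_y$ and $A_z$ have no zero mode.} Enlarging the gauge group or making the fermions chiral does not help.

\section{The model and its boundary conditions}

A rigid CP violating model needs a twist outside the identity component of the symmetry group. We use permutations.

Choose a non-zero $\beta\in\cO$, and put $n=|\beta|^2$. The set $\Lambda/\beta\Lambda$ has $n$ elements, and $\cS$ acts on it by $a\to\rho^ja+\lambda$. We take one copy of a chiral U(1) theory for each $a\in\Lambda/\beta\Lambda$, and couple the copies by a universal kinetic mixing:
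\beq
\mathcal L=-\frac14\sum_a (F^a_{MN})^2-\frac{\epsilon}{4n}\Big(\sum_aF^a_{MN}\Big)^2
+\sum_{a,f}\overline{\Xi^a_f}\,\Gamma^M\big(i\pal_M+gq_fA^a_M\big)\Xi^a_f .
\label{model}
\eeq
Here $\epsilon>-1$ is real. A non-zero $\epsilon$ just says that the diagonal U(1) has a different gauge coupling from the other $n-1$ combinations. By section 2, (\ref{model}) is CP invariant in six dimensions for every $\epsilon$. Each copy has ten Weyl fermions, with charges
\beq
\chi_f=+1:\ \ q_f=1,5,9,17,18;\qquad\quad \chi_f=-1:\ \ q_f=2,3,11,15,19 .
\label{charges}
\eeq
For $s(w)=\rho^jw+\lambda$ we impose
\begin{align}
A^{s(a)}_\mu(s(w))&=A^a_\mu(w), &
(A_y-iA_z)^{s(a)}(s(w))&=\rho^{-j}(A_y-iA_z)^a(w),\notag\\
\psi_f^{s(a)}(s(w))&=\rho^{j}\,\psi_f^a(w), &
\Psi_f^{s(a)}(s(w))&=\rho^{2j}\,\Psi_f^a(w).
\label{modelBC}
\end{align}
Each of these operations combines a Euclidean motion, a permutation and a common phase of the fermions, so it is a symmetry of (\ref{model}). We add no operators at the fixed points.

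The charges (\ref{charges}) are a classical solution of the Prouhet-Tarry-Escott problem. For either chirality, the sums of $q_f^k$ with $k=0,1,2,3,4$ are $5$, $50$, $720$, $11600$ and $195684$. Thus
\beq
\sum_f\chi_fq_f^k=0\qquad(k=0,\dots,4).
\label{PTE}
\eeq
The anomaly of a Weyl fermion is $\chi_f$ times a polynomial in $q_f$, of degree at most four in the bulk and at most three at a fixed point \cite{GQ}. The polynomials are the same for all $f$, because all species have the same boundary conditions. By (\ref{PTE}), the perturbative gauge, gravitational and mixed anomalies cancel, both in the bulk and at each fixed point. Any other solution of (\ref{PTE}) with distinct non-zero $|q_f|$ would serve equally well.

The boundary condition is rigid. No two fermions in (\ref{model}) have equal or opposite charge vectors, so the continuous internal symmetries are just the phase rotations of the $10n$ fermions, which include the gauge group. Consider a constant one-form with values in this abelian algebra. The translations permute the copies transitively, so its components must be independent of $a$. The rotation then forces them to vanish. The only continuous parameters of the model are therefore $R$ and the real gauge couplings $g$ and $\epsilon$.

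\section{The mass eigenstates and the interaction vertices}

The translations in (\ref{modelBC}) express all copies in terms of the one with $a=0$:
\beq
A^a_M(w)=A_M(w-a),\qquad \Xi_f^a(w)=\Xi_f(w-a).
\eeq
The fields $A_\mu$, $A_y-iA_z$, $\psi_f$ and $\Psi_f$ are periodic under $\beta\Lambda$, with $Z_N$ eigenvalues $1$, $\rho^{-1}$, $\rho$ and $\rho^2$. Their momenta lie in $\cO/(\bar\beta R)$, which contains $\Lambda^*$ as a sublattice of index $n$. The action becomes
\beq
\frac1N\int d^4x\int_{\mathbb{C}/\beta\Lambda}dy\,dz\,\Big[-\frac14F_{MN}^2-\frac\epsilon4(\Pi F_{MN})^2+\sum_f\overline{\Xi_f}\,\Gamma^M(i\pal_M+gq_fA_M)\Xi_f\Big],
\label{cover}
\eeq
where $\Pi F(w)=\frac1n\sum_aF(w-a)$ is the projection on momenta in $\Lambda^*$.

We can already identify the CP conserving cases. The reflection
\beq
w\to\frac{\beta}{\bar\beta}\,\bar w
\label{mirror}
\eeq
preserves $\beta\Lambda$. By the argument of (\ref{eigen}), the associated CP transformation preserves the boundary conditions of the fields in (\ref{cover}). It also preserves the action, except possibly the term with $\Pi$. That term is invariant if (\ref{mirror}) preserves $\Lambda$ as well, which happens when $\beta/\bar\beta$ is a unit, that is, when $\beta^\nu$ is real. Hence
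\beq
CP\text{ is conserved if}\quad \epsilon\;\im\beta^\nu=0 .
\label{conserved}
\eeq
From now on we assume $\im\beta^\nu\neq0$. This implies $n\geq5$, since the elements of norm at most $4$ are unit multiples of $1$, $2$, $1+i$ or $i\sqrt3$.

Only $A_\mu$ has a zero mode. It is the photon, and species $f$ has charge $q_fe$, where
\beq
e^2=\frac{Ng^2}{(1+\epsilon)V}
\eeq
and $V$ is the area of $\mathbb{C}/\beta\Lambda$. To display the fermion masses, put $\eta=\psi_R-i\Psi_L$ for $\chi=+1$ and $\eta=\psi_L+i\Psi_R$ for $\chi=-1$. Then (\ref{LF}) becomes
\beq
\bar\eta\,\big[\gamma^\mu(i\pal_\mu+gqA_\mu)+(i\pal_y+gqA_y)+i\chi\gamma^5(i\pal_z+gqA_z)\big]\,\eta .
\label{eta}
\eeq
A mode of internal momentum $p$ has the mass term $-\bar\eta(p_y+i\chi\gamma^5p_z)\eta$. Each $Z_N$ orbit of non-zero momenta gives one Dirac fermion of mass $|p|$. The lowest level has
\beq
p=\frac{\text{unit}}{\bar\beta R},\qquad m=\frac{1}{\sqrt n\,R}.
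\label{lightest}
\eeq
For each species it contains one Dirac fermion if $N=4,6$, and two if $N=3$.

We use the Feynman gauge, with the gauge fixing term weighted like the kinetic term. Relative to $\epsilon=0$, the propagator of a gauge mode of momentum $k$ is then multiplied by
\beq
1-\frac{\epsilon}{1+\epsilon}\,\theta_k,\qquad
\theta_k=\begin{cases}1&(k\in\Lambda^*)\\0&(k\notin\Lambda^*).\end{cases}
\label{split}
\eeq
Every orbifold propagator is the sum of the $N$ rotated images of the torus propagator, and every vertex carries the factor $1/N$ of (\ref{cover}). A normalized external wave function is the sum of $N$ rotated plane waves divided by $\sqrt V$.

The one-loop vertex correction has three vertices, two fermion propagators and two external fermions. Three of the four fermionic image sums can be absorbed by rotating the three integration points, and they cancel the three factors $1/N$. What remains is the torus diagram, summed over the images of the outgoing momentum $p'$ and over the images $j=0,\dots,N-1$ of the gauge propagator. The external photon carries no internal momentum, so
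\beq
p'-p=(\rho^j-1)k .
\label{selection}
\eeq
Take $k\in\Lambda^*$, $k\neq0$, and both fermions in the lowest level, so that $p'=\zeta p$ with a unit $\zeta$. If $j\neq0$, (\ref{selection}) says that $\zeta-1$ is a non-zero multiple of $\bar\beta$. This is impossible, because $|\zeta-1|^2\leq4<n$. Thus only $j=0$ and $p'=p$ contribute. The second term of (\ref{split}) reduces to a sum of ordinary four-dimensional diagrams, one for each non-zero $k\in\Lambda^*$, with the squared coupling
\beq
c^2=-\frac{\epsilon}{1+\epsilon}\,\frac{g^2q_f^2}{V}=-\frac{\epsilon\,q_f^2e^2}{N},
\label{c2}
\eeq
and a $k=0$ term in which only the ordinary photon is exchanged.

\section{The EDM of the lightest fermion}

We define the EDM by $\mathcal L_{\rm eff}=-\frac i2d\,\bar\eta\sigma^{\mu\nu}\gamma^5\eta\,F_{\mu\nu}$, in the base where the mass is real. For $N=3$, $d_f$ will denote half the trace of the dipole matrix of the two lightest states. Write the photon vertex as $q_fe\,(\gamma^\mu+\delta\Gamma^\mu)$, with four-momenta $P$ and $P'$ for the fermions. By the Gordon identity,
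\beq
\delta\Gamma^\mu\supset\frac{d_f}{q_fe}\;i\gamma^5(P+P')^\mu
\label{defd}
\eeq
at zero momentum transfer.

This observable tests every possible definition of CP. The photon is the only massless field and the $|q_f|$ are distinct. A symmetry must therefore map the lowest level of species $f$, together with its antiparticles, to itself. If the symmetry contains space inversion, it reverses the sign of $d_f$, whatever unitary mixing accompanies it. So $d_f\neq0$ implies CP violation.

At order $e^3$ only the vertex correction contributes. Self-energy and tadpole insertions on the external legs renormalize the fields and the complex mass. They produce no dipole term, because the photon couples through $\gamma^\mu$ times the unit matrix. Mixing of the photon with a massive vector gives only $\gamma^\mu$ and $\gamma^\mu\gamma^5$, and mixing with a scalar is proportional to $(P'-P)^\mu$.

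The vertex correction is linear in the gauge propagator. We cut off the KK sum at a large value of $|k|$, which respects the rotation and all reflections. The first term of (\ref{split}) gives the diagram of the theory with $\epsilon=0$, whose EDM vanishes by the CP symmetry (\ref{conserved}). In the second term, $k=0$ gives the QED diagram, which has no EDM either. We are left with the diagrams of strength (\ref{c2}).

Rotate the axes so that $p$ points along $y$. This is a chiral rotation of $\eta$ which makes the external mass real. The components of $k$ become $k_\parallel=\mathrm{Re}(k\bar p)/m$ and $k_\perp=\im(k\bar p)/m$. The internal fermion has momentum $p-k$ and mass matrix
\beq
M=m-k_\parallel-i\chi\gamma^5k_\perp .
\eeq
By (\ref{eta}), it exchanges a vector, a scalar and a pseudoscalar, all of mass $|k|$. With $Q=P-\ell$ and $Q'=P'-\ell$, the three diagrams add up to
\begin{align}
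\delta\Gamma^\mu_k&=-ic^2\int\frac{d^4\ell}{(2\pi)^4}\,
\frac{\gamma^\lambda Y^\mu\gamma_\lambda-Y^\mu+\gamma^5Y^\mu\gamma^5}
{(\ell^2-|k|^2)(Q^2-|p-k|^2)(Q'^2-|p-k|^2)},\notag\\
Y^\mu&=(\sla{Q}'+M^\dagger)\gamma^\mu(\sla{Q}+M^\dagger)
=\sla{Q}'\gamma^\mu\sla{Q}+|p-k|^2\gamma^\mu+M^\dagger(\sla{Q}'\gamma^\mu+\gamma^\mu\sla{Q}).
\end{align}
The first two terms of $Y^\mu$ contain no $\gamma^5$ and give no EDM. The last term commutes with $\gamma^5$, so its scalar and pseudoscalar contributions cancel. Its vector contribution to the numerator is $4M(Q+Q')^\mu$, whose $\gamma^5$ part is $-4i\chi\gamma^5k_\perp(Q+Q')^\mu$.

Let $u$ be the sum of the Feynman parameters of the two fermion lines. The measure is $2u\,du$, and $(Q+Q')^\mu$ is replaced by $(1-u)(P+P')^\mu$. At zero momentum transfer the combined denominator is $(\ell^2-\Delta)^3$, with
\beq
\Delta=(1-u)|k|^2+u|p-k|^2-u(1-u)m^2=|k-up|^2 .
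\eeq
This is positive, since $|k|\geq1/R>|p|$. Using $\int\frac{d^4\ell}{(2\pi)^4}(\ell^2-\Delta)^{-3}=-i/(32\pi^2\Delta)$, we find
\beq
\delta\Gamma^\mu_k\supset i\gamma^5(P+P')^\mu\;\frac{\chi c^2}{4\pi^2}\int_0^1du\,u(1-u)\frac{k_\perp}{|k-up|^2}.
\eeq
Now $k_\perp/|k-up|^2=-\frac1m\im\frac{p}{k-up}$. From (\ref{c2}) and (\ref{defd}),
\beq
d_f=\frac{\epsilon\,\chi_fq_f^3e^3}{4\pi^2N\,m}\int_0^1du\,u(1-u)\;\im\sum_{k\in\Lambda^*,\,k\neq0}\frac{p}{k-up}.
\label{dsum}
\eeq

Expand $p/(k-up)=\sum_{s\geq1}u^{s-1}(p/k)^s$. The sum over each $Z_N$ orbit of $k$ removes all powers $s$ not divisible by $N$. As $N\geq3$, what remains is absolutely convergent and the cutoff can be removed. No CP violating counterterm is needed. The symmetry of $\Lambda^*$ under all units then leaves only $s=\nu j$. Inserting (\ref{lightest}) and $\int_0^1u^s(1-u)\,du=1/((s+1)(s+2))$, we obtain our main formula,
\beq
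\boxed{\;d_f=\frac{\epsilon\,\chi_fq_f^3e^3}{4\pi^2N\,m}\;\cG(\beta),\qquad
\cG(\beta)=\sum_{j=1}^\infty\frac{G_{\nu j}\;\im\bar\beta^{-\nu j}}{(\nu j+1)(\nu j+2)}\;}
\label{main}
\eeq
where $G_s=\sum_{\kappa\in\cO,\,\kappa\neq0}\kappa^{-s}$ are the Eisenstein sums of the lattice, which are real. The result is independent of the unit in (\ref{lightest}). It changes sign under $\beta\to\bar\beta$, which replaces the model by its mirror image.

It remains to show that $\cG(\beta)\neq0$. The leading coefficients have the classical values
\beq
G_4=\frac{\Gamma(1/4)^8}{960\pi^2}\simeq3.151\quad(\nu=4),\qquad
G_6=\frac{\Gamma(1/3)^{18}}{8960\pi^6}\simeq5.863\quad(\nu=6),
\eeq
so $G_\nu>0.75\,\nu$ in both cases. For $j\geq2$,
\beq
|G_{\nu j}|\leq\sum_{\kappa\neq0}|\kappa|^{-2\nu}=\nu\,\zeta_{\rm R}(\nu)L(\nu)<1.1\,\nu .
\eeq
Here $\zeta_{\rm R}$ is the Riemann zeta function, and $L(\nu)<1$ is the alternating Dirichlet series of the non-trivial character modulo $4$ or $3$. Put $b=\bar\beta^{-\nu}$. We have $|\im b^j|\leq j|b|^{j-1}|\im b|$, and $j/((\nu j+1)(\nu j+2))$ decreases with $j$. The terms with $j\geq2$, divided by the term with $j=1$, therefore add up in absolute value to at most
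\beq
\frac{1.1}{0.75}\cdot\frac{\nu+2}{2\nu+1}\cdot\frac{|b|}{1-|b|}<\frac{|b|}{1-|b|}.
\eeq
Since $|b|=n^{-\nu/2}\leq1/25$, we conclude that
\beq
\cG(\beta)=\frac{G_\nu}{(\nu+1)(\nu+2)}\,\frac{\im\beta^\nu}{n^\nu}\,(1+\delta),\qquad
|\delta|<\frac1{n^{\nu/2}-1}\leq\frac1{24}.
\label{bound}
\eeq
Thus $d_f\neq0$ whenever $\epsilon\,\im\beta^\nu\neq0$. Together with (\ref{conserved}), this shows that \emph{the model (\ref{model}), (\ref{modelBC}) violates CP if and only if $\epsilon\neq0$ and $\beta/\bar\beta$ is not a root of unity.} The proof of (II) is complete.

The smallest member of this family on $T^2/Z_4$ has $\beta=2+i$ and five copies. Here $\bar\beta^{-4}=(-7+24i)/625$, $\bar\beta^{-8}=-(527+336i)/625^2$ and $G_8=\frac37G_4^2$. The first two terms of the series are $4.03\times10^{-3}$ and $-0.04\times10^{-3}$, giving
\beq
d_f\simeq2.5\times10^{-5}\;\frac{\epsilon\,\chi_fq_f^3e^3}{m},\qquad m=\frac1{\sqrt5\,R}.
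\eeq
On $T^2/Z_3$ and $T^2/Z_6$ the smallest member has $\beta=2+e^{i\pi/3}$ and seven copies.

\section{Summary}

We have studied whether the orbifolds $T^2/Z_3$, $T^2/Z_4$ and $T^2/Z_6$ can violate CP in a theory of gauge fields and fermions without any continuous CP-odd input.

For twists in a compact connected group the answer is no. CP transposes the twist matrices, and the transposed boundary condition always belongs to the same connected family as the original one. If the boundary condition is rigid, the two are equivalent. This covers the $T^2/Z_4$ model of \cite{LMN}, whose complex vertices are compatible with a CP transformation that permutes KK modes. The mechanism proposed there cannot be rescued by chiral fermions alone.

For twists that permute gauge factors the answer is yes. In the models (\ref{model}), (\ref{modelBC}) the only massless field is the photon, the perturbative anomalies cancel locally, and the boundary condition has no continuous deformation. The CP violating angle is $\nu\arg\beta$, which is fixed by a pair of integers. It appears in the finite one-loop EDM (\ref{main}), and this EDM vanishes only when CP is an exact symmetry.

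These models are not realistic. The lightest fermion has a mass of the order of the lowest KK masses, the size $R$ is treated as given, and the EDM has been calculated only at leading order in the gauge coupling, without higher dimensional operators. Whether the same tilt between two lattices can generate the Kobayashi-Maskawa phase in a model with light generations is left open.

\end{document}
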